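\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jreg}{\mathcal{J}_{\rm reg}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\writhe}{\operatorname{wr}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly convex contact forms and regular gluing]{Cylindrical contact homology for weakly convex contact forms by regular gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

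\begin{abstract}
De Oliveira and Salom\~ao gave a criterion for a weakly convex contact form in dimension three to have a well-defined cylindrical contact homology. Its main hypothesis is that the holomorphic planes at each index-$2$ orbit arrive in equal numbers from two opposite directions. We give a short proof that uses no obstruction bundles. The troublesome multiple covers are removed by a small $S^1$-dependent perturbation of the almost complex structure, supported away from the rigid cylinders and planes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\lambda$ be a nondegenerate contact form on a closed three-manifold $M$, let $\xi=\ker\lambda$, and let $J$ be a $\lambda$-compatible almost complex structure on $\R\times M$. Cylindrical contact homology is meant to be the homology of the operator
\begin{equation}\label{eq:diff}
\partial\alpha=\sum_{\beta}\sum_{u}\epsilon(u)\frac{d(\alpha)}{d(u)}\,\beta
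\end{equation}
on the $\Q$-vector space spanned by the good Reeb orbits. Here $u$ runs over the index-$1$ holomorphic cylinders from $\alpha$ to $\beta$ modulo translation, $\epsilon(u)$ is a sign, and $d$ denotes covering multiplicity. The homology is \emph{well-defined} if this sum is finite and $\partial^2=0$. The obstacles to proving this are multiple covers, which need not be regular, and planes that bubble off at contractible orbits.

Suppose that $c_1(\xi)$ vanishes on $\pi_2(M)$. Each contractible orbit $\gamma$ then has a Conley--Zehnder index $\mu(\gamma)$. If all these indices are at least $3$, bubbling can be excluded.

\begin{theorem}[Hutchings--Nelson \cite{HN}]
Suppose that every contractible orbit has $\mu\ge3$, and that those with $\mu=3$ are simple. Then cylindrical contact homology is well-defined for generic $J$.
\end{theorem}

The form $\lambda$ is \emph{weakly convex} if every contractible orbit has $\mu\geq2$. Hutchings and Nelson expected that this would suffice when the count of planes at each index-$2$ orbit is zero \cite[Remark 1.4(c)]{HN}. Such a plane approaches its orbit from one of two opposite directions, and de Oliveira and Salom\~ao formulated the following criterion in terms of these directions. Our purpose is to give it a short proof. The residual set $\Jreg(\lambda)$ of generic almost complex structures is specified in Section~\ref{sec:basics}.

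\begin{theorem}[de Oliveira--Salom\~ao \cite{OS}]\label{main1}
Let $\lambda$ be a nondegenerate weakly convex contact form on a closed three-manifold $M$, with $c_1(\xi)|_{\pi_2(M)}=0$, whose contractible orbits of index $2$ and $3$ are simple. Let $J\in\Jreg(\lambda)$ satisfy the following parity condition: at each contractible orbit of index $2$, the $J$-holomorphic planes, taken modulo translation, arrive in equal numbers from the two directions. Then the cylindrical contact homology of $(M,\lambda,J)$ is well-defined.
\end{theorem}

The parity condition can be verified with the help of a filling. We also reprove this consequence.

\begin{theorem}[de Oliveira--Salom\~ao \cite{OS}]\label{main2}
Let $\lambda$ be a nondegenerate weakly convex contact form on a closed three-manifold $M$ with $\pi_2(M)=0$. Suppose that $(M,\xi)$ has a strong filling $(W,\omega)$ such that $\omega|_{\pi_2(W)}=0$ and $\pi_1(M)\to\pi_1(W)$ is injective. Suppose that the contractible orbits of index $2$ are simple and unknotted, and that those of index $3$ are simple. Then for $J\in\Jreg(\lambda)$:
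\begin{itemize}
\item[(i)] modulo translation, each contractible orbit of index $2$ bounds either no $J$-holomorphic plane, or exactly two, which arrive from opposite directions;
\item[(ii)] cylindrical contact homology is well-defined.
\end{itemize}
\end{theorem}

The difficulty in Theorem~\ref{main1} is that index-$2$ cylinders can degenerate to a $d$-fold cover of a pair of pants, capped by $d$ rigid planes. The cover has index $2-d$, so it is not regular when $d>1$. In \cite{OS} these buildings are treated by obstruction bundle gluing in the style of \cite{HT,BH}. This involves analysing the cokernel of the cover, solving for the relative lengths of the $d$ necks, and comparing the orientations of the resulting families.

We never glue these buildings. Below a given action there are only finitely many rigid cylinders and planes, so their projections lie in a thin compact set $K\subset M$. Every offending pair of pants leaves $K$. We let $J$ depend slightly on the angular coordinate of the domain, but only away from $K$. This changes neither $\partial$ nor the gluing of broken cylinders, and it makes the offending components regular. A regular component has index at least $1$, so only one plane can now bubble off at a time. Ordinary gluing then expresses each coefficient of $\partial^2$ as a linear combination of signed counts of planes, and the parity condition says that these counts vanish.

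Contact homology was introduced in \cite{EGH}, and it can be constructed in general by virtual methods \cite{Pardon}, which we do not use. Loops of almost complex structures are a familiar device \cite{FHS,BO,HN22}. As explained in \cite[\S1.1]{HN}, using them globally destroys the gluing needed for $\partial^2=0$. Keeping the perturbation away from $K$ avoids this problem. Our index estimates come from \cite{HN}. The writhe argument of Section~\ref{sec:branched} is also from \cite{HN}, and was adapted to the weakly convex case in \cite{OS}. The link between signs and asymptotic directions appears in \cite{LVW} and \cite{OS}; we prove the case we need. No result of \cite{OS} is assumed.

Section~\ref{sec:basics} states the standard results that we use. Section~\ref{sec:buildings} treats buildings of low index. Section~\ref{sec:gluing} constructs the perturbation and computes the signs of planes. Section~\ref{sec:opposite}, which is needed only for Theorem~\ref{main2}, concerns fillings. The theorems are proved in Section~\ref{sec:proof}.

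\section{Basics}\label{sec:basics}

From now on $\lambda$ is as in Theorem~\ref{main1}. The parity condition is not used before Section~\ref{sec:proof}.

\subsection{Reeb flows}
Let $R$ be the Reeb vector field and $\pi:TM\to\xi$ the projection along $R$. We write $T(\gamma)$ for the action of an orbit $\gamma$ and $\gamma^k$ for its $k$-fold cover. Only finitely many orbits lie below any given action. An orbit is \emph{good} unless it is an even cover of a negative hyperbolic orbit. In a trivialization $\tau$ of $\xi$ along $\gamma$ we have
\[
\mu^\tau(\gamma^k)=\lfloor k\theta\rfloor+\lceil k\theta\rceil,
\]
where the rotation number $\theta$ lies in $\frac12\Z$ if $\gamma$ is hyperbolic and is irrational otherwise. For a contractible orbit we omit $\tau$ when it extends over a spanning disk.

\subsection{Pseudo-holomorphic curves}
Let $\J(\lambda)$ be the set of $\R$-invariant almost complex structures on $\R\times M$ that send $\partial_a$ to $R$ and restrict to $d\lambda$-compatible structures on $\xi$. Curves $u=(a,\bar u)$ are connected and have finite energy. We say that $u$ \emph{meets} $U\subset M$ if $\bar u$ does. The \emph{area} $\int\bar u^*d\lambda$ is nonnegative, and it vanishes only for branched covers of trivial cylinders $\R\times\gamma$. The index is
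\[
\ind(u)=-\chi(u)+2c_\tau(u)+\sum_{\text{positive ends}}\mu^\tau-\sum_{\text{negative ends}}\mu^\tau.
\]
We use the coherent orientations of \cite{BM}. A regular index-$1$ curve has sign $\epsilon=+1$ if translation in $a$ is positively oriented, and $\epsilon=-1$ otherwise.

There is a residual set $\Jreg(\lambda)\subset\J(\lambda)$ for which the next theorem holds and all somewhere injective curves are regular \cite{Dragnev}. In particular, those of positive area have index at least $1$. We fix $J\in\Jreg(\lambda)$.

\begin{theorem}[Hutchings--Nelson {\cite[\S4]{HN}}]\label{thm:cyl}
Let $\alpha,\beta$ be good orbits.
\begin{itemize}
\item[(i)] All cylinders of index $1$, and all index-$2$ cylinders from $\alpha$ to $\beta$, are regular. On the space of the latter, $d(u)$ is locally constant.
\item[(ii)] Let $u_+$ and $u_-$ be index-$1$ cylinders from $\alpha$ to $\gamma$ and from $\gamma$ to $\beta$. Modulo translation, the index-$2$ cylinders near $(u_+,u_-)$ form finitely many ends of a one-manifold. Counted with their signs and with weights $1/d(u)$, these ends add up to
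\[
\frac{\epsilon(u_+)\epsilon(u_-)\,d(\gamma)}{d(u_+)\,d(u_-)}
\]
if $\gamma$ is good, and to $0$ otherwise.
\end{itemize}
\end{theorem}

These are local statements about transversality and gluing, and involve no assumption on contractible orbits. The same is true of the following estimates.

\begin{lemma}[{\cite[Lemmas 2.1--2.3]{HN}}]\label{lem:covers}
Let $u$ have genus zero, one positive end and $m$ negative ends. Suppose that it covers a somewhere injective curve $v$ with degree $d$ and with $b$ branch points, counted with multiplicity. Then $\ind(u)\ge d\ind(v)+2(1-d+b)$. Moreover, $\ind(u)\geq0$ if $v$ is a trivial cylinder, and $\ind(u)\ge m$ if $v$ is a nontrivial cylinder.
\end{lemma}

\subsection{The asymptotic operator}
We recall some facts from \cite{HWZ1,HWZ2}. At an end of a curve of positive area, the displacement from the limit orbit $\gamma$ has the form $e^{\nu s}(f(t)+o(1))$. Here $f$ is an eigenfunction of the asymptotic operator $A$ of $\gamma$, with eigenvalue $\nu<0$ at a positive end and $\nu>0$ at a negative end. The winding number of $f$ is nondecreasing in $\nu$ and takes each integer value twice, counting multiplicity. It is at most $\lfloor\mu^\tau(\gamma)/2\rfloor$ for $\nu<0$ and at least $\lceil\mu^\tau(\gamma)/2\rceil$ for $\nu>0$. The zeros of $\pi\, d\bar u$ are isolated and positive. If $\tau$ extends over $u$, their algebraic number is
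\[
\sum_{\text{positive ends}}\wind-\sum_{\text{negative ends}}\wind-\chi(u).
\]
Apply this to a genus zero curve of positive area with one positive end and $m$ negative ends, all contractible. We have $\chi=1-m$, and each negative end has $\wind\geq1$ by weak convexity. Hence
\begin{equation}\label{eq:wind}
\wind\ge1\quad\text{at the positive end.}
\end{equation}

Let $\gamma$ be contractible with $\mu(\gamma)=2$, and let $P(\gamma)$ be the set of planes asymptotic to $\gamma$, modulo translation. The largest negative eigenvalue $\nu$ of $A$ is simple. Its eigenfunction $f$ has winding number $1$, and all smaller eigenvalues have winding number at most $0$. By \eqref{eq:wind}, the displacement of a plane $w\in P(\gamma)$ is
\begin{equation}\label{eq:direction}
e^{\nu s}\bigl(c(w)f(t)+o(1)\bigr),\qquad c(w)\neq0,
\end{equation}
and $\pi\,d\bar w$ has no zeros. The \emph{direction} of $w$ is the sign of $c(w)$.

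Finally, let $\gamma$ be any simple orbit, with a trivialized tubular neighbourhood $N$, and let $u$ be somewhere injective of positive area. An end of $u$ at $\gamma^m$ cuts out a braid $\zeta$ in $\{a\}\times N$ for large $|a|$. By \cite[\S3]{HN}, its writhe satisfies
\begin{equation}\label{eq:writhe}
\writhe(\zeta)\le(m-1)\lfloor\mu^\tau(\gamma^m)/2\rfloor,
\qquad
\writhe(\zeta)\ge(m-1)\lceil\mu^\tau(\gamma^m)/2\rceil
\end{equation}
at a positive and at a negative end, respectively. If a piece $C\subset[a_-,a_+]\times N$ of $u$ is bounded by braids $\zeta_\pm\subset\{a_\pm\}\times N$, then by the adjunction formula in the same reference
\begin{equation}\label{eq:adj}
\chi(C)+\writhe(\zeta_+)-\writhe(\zeta_-)\ge0.
\end{equation}

\subsection{Punctured cylinders}
Let $S^1=\R/\Z$ and $Z=\R\times S^1$, and let $\JJ=(J_t)_{t\in S^1}$ be a loop in $\J(\lambda)$. We always work below some action $L$, and our loops equal $J$ near the orbits of action at most $L$. A \emph{$\JJ$-punctured cylinder from $\alpha$ to $\beta$} is a solution $u:Z\setminus\Gamma\to\R\times M$ of
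\begin{equation}\label{eq:CR}
\partial_sa-\lambda(\partial_t\bar u)=0,\qquad
\partial_ta+\lambda(\partial_s\bar u)=0,\qquad
\pi\partial_s\bar u+J_t\,\pi\partial_t\bar u=0,
\end{equation}
where $\Gamma$ is a finite set. It has a positive end at $\alpha$ as $s\to+\infty$, a negative end at $\beta$ as $s\to-\infty$, and a negative end at a contractible orbit $\gamma_z$ at each $z\in\Gamma$. It is a \emph{cylinder} if $\Gamma=\emptyset$. Filling in the $\gamma_z$ with disks gives a topological cylinder, whose index is
\begin{equation}\label{eq:I}
I(u)=\ind(u)+\sum_{z\in\Gamma}\bigl(\mu(\gamma_z)-1\bigr)\ \ge\ \ind(u)+\#\Gamma .
\end{equation}

Fix a point on $\alpha$, and call $u$ \emph{marked} if $\bar u(s,0)$ tends to this point as $s\to+\infty$. A $J$-holomorphic cylinder has $d(\alpha)/d(u)$ marked parametrizations, up to translation in $s$. A marked $u$ is \emph{regular} if the linearization of \eqref{eq:CR}, with $\Gamma$ allowed to move, is surjective. For $\JJ=J$ this is the usual notion. Near a regular $u$, the marked solutions form a manifold of dimension $\ind(u)+1$. The translations in $s$ and $a$ act freely on solutions of positive area, because an $s$-periodic area form would have infinite integral. Therefore
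\begin{equation}\label{eq:indpos}
\ind(u)\geq1\quad\text{if $u$ is regular and has positive area.}
\end{equation}

\begin{theorem}[Compactness \cite{BEHWZ}]\label{thm:sft}
Let $\JJ_n\to\JJ$ in $C^\infty$, where all these loops equal $J$ on a fixed neighbourhood of the orbits of action at most $L$. Any sequence $u_n$ of $\JJ_n$-punctured cylinders with positive ends of action at most $L$ has a subsequence that converges to a genus zero holomorphic building. The projections $\bar u_n$ converge uniformly, and markings pass to the limit.
\end{theorem}

The theorem is used with loops in \cite{BO,HN22}, and the dependence on $t$ does not affect its proof. Indeed, the area identity and the maximum principle still hold, and the bubbling analysis is local. Each neck either separates the positive end from a negative end or encloses a bubble. So it has action bounded below and lies near a closed orbit, where $\JJ_n=J$.

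Since every nonconstant component has a positive end, the limit is a tree in which each component has exactly one. The \emph{main components} are those on the path from $s=+\infty$ to $s=-\infty$. They are $\JJ$-punctured cylinders. The other components form \emph{branches}, attached at the sets $\Gamma$ of the main components. A component of a branch is $J_t$-holomorphic for a fixed $t$. Its ends are contractible, because the part of the tree below each of them can be filled in to a disk. As $c_1(\xi)$ vanishes on $\pi_2(M)$, for large $n$ we have
\begin{equation}\label{eq:add}
I(u_n)=\sum_{v\text{ main}}I(v).
\end{equation}

Besides Theorem~\ref{thm:cyl}(ii), we need only the gluing theorem for two regular curves along a simple orbit; see \cite{HT} or \cite[\S5]{Pardon}, and \cite{BM} for the signs.

\begin{theorem}[Regular gluing]\label{thm:glue}
Let $v$ be a regular marked $\JJ$-punctured cylinder of index $1$ between good orbits, with $\Gamma=\{z\}$ and $\gamma_z$ simple. Let $w$ be a regular $J$-holomorphic plane of index $1$ asymptotic to $\gamma_z$, near whose image $\JJ=J$. Modulo translations, the marked $\JJ$-cylinders near $(v,w)$ form exactly one end of a one-manifold. The sign of this end is $\epsilon(v)\epsilon(w)$, where $\epsilon(v)=\pm1$ depends only on $v$.
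\end{theorem}

Here the glued domain is again $Z$, with a small disk about $z$ replaced by a large disk in the domain of $w$. The loop depends on $t$ only along a compact part of $v$, away from the neck, so the usual proof applies.

\section{Holomorphic buildings}\label{sec:buildings}

All curves in this section are $J$-holomorphic.

\subsection{Buildings of index 1 and 2}

\begin{lemma}\label{lem:index}
Let $u$ be a punctured cylinder from $\alpha$ to $\beta$, other than a trivial cylinder.
\begin{itemize}
\item[(i)] We have $I(u)\ge1$, and $I(u)\ge2$ if $\Gamma\ne\emptyset$.
\item[(ii)] If $I(u)=2$ and $u$ has positive area, then $d(u)$ divides $d(\alpha)$ and $d(\beta)$. If also $\Gamma\ne\emptyset$, then $u$ does not cover a cylinder.
\item[(iii)] If $I(u)=2$ and $u$ has zero area, then $\alpha=\gamma^{k+1}$ and $\beta=\gamma^k$ for a simple contractible orbit $\gamma$ with $\mu(\gamma)\in\{2,3\}$. Moreover, $\Gamma=\{z\}$ and $\gamma_z=\gamma$.
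\end{itemize}
\end{lemma}

\begin{proof}
Put $n=\#\Gamma$, and let $v,d,b$ be as in Lemma~\ref{lem:covers}. We combine that lemma with \eqref{eq:I} in three cases.

If $v$ is a nontrivial cylinder, then $I(u)\ge2n+1$. So $I(u)=2$ forces $n=0$, and then $\alpha$ and $\beta$ are $d$-fold covers.

If $v$ has $l\geq2$ negative ends, then $n=d(l-1)+b$ by Riemann--Hurwitz. Since $\ind(v)\geq1$,
\[
I(u)\ge(2-d+2b)+n=2+d(l-2)+3b\geq2.
\]
Equality forces $l=2$, $b=0$, $n=d$ and $\mu(\gamma_z)=2$ for all $z\in\Gamma$. The $\gamma_z$ are then simple, so the cover is unramified at $\Gamma$. The negative puncture of $v$ that is not the image of $s=-\infty$ thus has $d$ preimages, and these exhaust $\Gamma$. The other negative puncture has $s=-\infty$ as its only preimage. Hence $\beta$, like $\alpha$, is a $d$-fold cover.

Finally, let $v$ be the trivial cylinder over a simple orbit $\gamma$, so that $n\ge1$. If some $\mu(\gamma_z)=2$, then $\gamma_z=\gamma$ and $\mu(\gamma^m)=2m$ for all $m$. Hence $I(u)=2(d(\alpha)-d(\beta))\ge2$, with equality only as in (iii). Otherwise all $\mu(\gamma_z)\ge3$, and $I(u)\ge\ind(u)+2n\geq2$. Equality forces $n=1$ and $\mu(\gamma_z)=3$, so again $\gamma_z=\gamma$ is simple.
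\end{proof}

\begin{lemma}\label{lem:plane}
Let $w$ have genus zero, contractible ends, and exactly one positive end, at an orbit of index $2$. Then $w$ is a trivial cylinder or a plane.
\end{lemma}

\begin{proof}
The positive end is simple, so $w$ is somewhere injective. Let its negative ends be $\gamma_1,\dots,\gamma_m$. If $w$ is nontrivial, then $1\le\ind(w)=1-\sum_j(\mu(\gamma_j)-1)\le1-m$.
\end{proof}

\begin{cor}\label{cor:finite}
Modulo translation, there are only finitely many cylinders and planes of index $1$ whose positive end has action at most $L$.
\end{cor}

\begin{proof}
A limit of index-$1$ cylinders is a single cylinder, by \eqref{eq:add} and Lemma~\ref{lem:index}(i). A plane has index $1$ exactly when its orbit has $\mu=2$, so a limit of such planes is a single plane, by Lemma~\ref{lem:plane}. In both cases the limit is regular, hence isolated modulo translation.
\end{proof}

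\subsection{Ruling out branched covers of trivial cylinders}\label{sec:branched}

\begin{prop}\label{prop:nobranch}
A sequence $u_n$ of punctured cylinders with positive area and $I(u_n)=2$ cannot converge to a building that has a main component $v$ as in Lemma~\ref{lem:index}(iii).
\end{prop}

\begin{proof}
Suppose that it does. By \eqref{eq:add} the other main components are trivial. So $u_n$ runs from $\gamma^{k+1}$ to $\gamma^k$, and it is somewhere injective by Lemma~\ref{lem:index}(ii). The branch attached to $v$ has a nontrivial component, since otherwise $u_n$ would have zero area. Let $w$ be the top one. Its positive end is at the simple orbit $\gamma$, so it has positive area, and \eqref{eq:wind} applies to it.

Choose a tubular neighbourhood $N$ of $\gamma$, trivialized by a spanning disk. Translate $w$ so far down that its part in $\{a\geq0\}$ is a half-cylinder in $\R\times N$, whose boundary misses $\gamma$ and has winding number at least $1$. Translate the $u_n$ so that they converge to this level of the building.

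For large $n$, the part of $u_n$ in $\{a\ge0\}$ is a pair of pants in $\R\times N$, bounded by two curves $\zeta_1,\zeta_2\subset\{0\}\times N$. The curve $\zeta_2$ is close to $w$, has degree $1$, and has winding number at least $1$. The curve $\zeta_1$ has degree $k$, is much closer to $\gamma$ than $\zeta_2$ is, and bounds a half-cylinder of $u_n$ in $(-\infty,0]\times N$. After a further small translation, $\zeta_1$ is embedded. Then
\[
\writhe(\zeta_1\cup\zeta_2)=\writhe(\zeta_1)+2k\wind(\zeta_2)\ge\writhe(\zeta_1)+2k.
\]
Let $\zeta_+$ and $\zeta_-$ be the braids of $u_n$ at $\gamma^{k+1}$ and $\gamma^k$. Applying \eqref{eq:adj} to the pair of pants and to the half-cylinder, and adding, we get
\[
\writhe(\zeta_+)-\writhe(\zeta_-)\ge2k+1 .
\]

On the other hand, \eqref{eq:writhe} bounds the left side by $kp-(k-1)q$, where $p=\lfloor\mu(\gamma^{k+1})/2\rfloor$ and $q=\lceil\mu(\gamma^k)/2\rceil$. If $\mu(\gamma)=2$, then $p=k+1$ and $q=k$, and the bound is $2k$. If $\mu(\gamma)=3$, then $\gamma$ is elliptic, because $\mu(\gamma^{k+1})-\mu(\gamma^k)=I(v)=2$ rather than $3$. Its rotation number $\theta$ lies in $(1,2)$, and $p=q=\lceil k\theta\rceil$, so the bound is $q\le2k$. Both cases give a contradiction.
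\end{proof}

\section{Gluing of buildings}\label{sec:gluing}

Fix good orbits $\alpha$ and $\beta$, and put $L=T(\alpha)$. In this section the positive end of every curve has action at most $L$. Let $K\subset M$ be the union of the orbits of action at most $L$ and the projections of the $J$-holomorphic cylinders and planes of index $1$. It is compact by Corollary~\ref{cor:finite}.

\subsection{Breaking the symmetry}
Let $U\subset M$ be open, with $\overline U\cap K=\emptyset$. A loop $\JJ$ is \emph{supported in $U$} if each $J_t-J$ vanishes to infinite order over $M\setminus U$. The next lemma combines the transversality arguments of \cite{FHS} and \cite{Dragnev,Bourgeois}.

\begin{lemma}\label{lem:generic}
There are loops $\JJ$ supported in $U$ and arbitrarily $C^\infty$-close to $J$, such that every marked $\JJ$-punctured cylinder from $\alpha$ to $\beta$ that meets $U$ is regular.
\end{lemma}

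\begin{proof}
Let $\JJ$ be any loop supported in $U$, and let $u$ be such a curve. It has positive area, because it does not lie over an orbit in $K$. The zeros of $\pi\,d\bar u$ are therefore isolated. This follows, as for constant $\JJ$, by differentiating the last equation of \eqref{eq:CR} with respect to $s$ in a flow box and applying the similarity principle. Put $F(s,t)=(t,\bar u(s,t))$. Call $z$ \emph{injective} if $\pi\,d\bar u(z)\ne0$ and $F^{-1}(F(z))=\{z\}$.

We claim that injective points are dense. If not, there is a closed disk $\Delta$ without injective points, embedded by $F$, on which $\pi\,d\bar u\neq0$. The rest of the domain is a countable union of zeros of $\pi\,d\bar u$ and of closed disks that are embedded by $F$ and contain no such zero. By Baire's theorem, the image of one of these disks contains the image of an open disk $\Delta_0\subset\Delta$. So $F=F\circ\phi$ on $\Delta_0$, for a smooth map $\phi$ with values outside $\Delta$.

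At $z$ and at $\phi(z)$, the map $\pi\,d\bar u$ is a complex isomorphism onto the same fibre of $\xi$, with the same $J_t$. Thus $\phi$ is holomorphic. It preserves $t$, so $\phi(s,t)=(s+s_0,t)$ with $s_0\ne0$. The first two equations of \eqref{eq:CR} show that $a\circ\phi-a$ is constant. By unique continuation, $u(s+s_0,t)$ is a translate of $u(s,t)$ everywhere. Then the area of $u$ is infinite, which is absurd. This proves the claim.

By the Sard--Smale theorem, applied in Floer's $C_\varepsilon$-space of loops supported in $U$, it suffices to show that the linearization of \eqref{eq:CR} is onto when $\JJ$ is also allowed to vary. Let $\sigma$ annihilate its image, and put $O=\bar u^{-1}(U)$. A variation $Y$ of $\JJ$ contributes the term $Y_t(\bar u)\pi\partial_t\bar u$, which can take any value in $\xi$ where $\pi\,d\bar u\ne0$. The map $F$ is proper over $S^1\times U$. Taking $Y$ supported near $F(z)$, we see that the $\xi$-component of $\sigma$ vanishes at each injective point $z\in O$, and hence on $O$.

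Now vary $u$ by a section $\eta$ of $\bar u^*\xi$ supported in $O$. The first two equations of \eqref{eq:CR} vary by $-d\lambda(\eta,\partial_t\bar u)$ and $d\lambda(\eta,\partial_s\bar u)$. These values are arbitrary where $\pi\,d\bar u\ne0$, so the other two components of $\sigma$ also vanish on $O$. Since $\sigma$ solves the adjoint Cauchy--Riemann equation, unique continuation gives $\sigma=0$.
\end{proof}

\begin{prop}\label{prop:perturb}
There are an open set $U$ with $\overline U\cap K=\emptyset$ and a loop $\JJ$ supported in $U$ with the following properties.
\begin{itemize}
\item[(i)] No $\JJ$-punctured cylinder with $I\le1$ meets $U$.
\item[(ii)] For each $t$, no $J_t$-holomorphic curve with genus and ends as in Lemma~\ref{lem:plane} meets $U$.
\item[(iii)] Every marked $\JJ$-punctured cylinder from $\alpha$ to $\beta$ with $I=2$ and positive area is regular.
\item[(iv)] If $d(\alpha)$ and $d(\beta)$ are coprime, then $\JJ=J$.
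\end{itemize}
\end{prop}

\begin{proof}
If $d(\alpha)$ and $d(\beta)$ are coprime, take $U=\emptyset$. The curves in (iii) are then somewhere injective by Lemma~\ref{lem:index}(ii), hence regular. Assume from now on that $d(\alpha)$ and $d(\beta)$ are not coprime.

We claim that for small $r>0$, every $J$-punctured cylinder from $\alpha$ to $\beta$ with $I=2$ and $\Gamma\ne\emptyset$ meets
\[
U=\{x\in M:\operatorname{dist}(x,K)>r\}.
\]
Otherwise a sequence of such curves converges to a building that projects into $K$. Some main component $v$ has $\Gamma\ne\emptyset$. By \eqref{eq:add} and Lemma~\ref{lem:index}(i), it runs from $\alpha$ to $\beta$ and has $I(v)=2$. By parts (iii) and (ii) of that lemma, it has positive area and does not cover a cylinder. Having negative ends, it does not cover a plane either.

On the other hand, Baire's theorem shows that an open piece of $\bar v$ coincides with a piece of $\bar w$, both transverse to $R$, for some cylinder or plane $w$ of index $1$. As in the previous proof, these pieces differ by a holomorphic reparametrization, and the $a$-coordinates differ by a constant. By unique continuation, $v$ and a translate of $w$ cover the same curve, which is a cylinder or a plane. This contradiction proves the claim.

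Fix this $U$. Properties (i) and (ii) hold for all loops supported in $U$ that are close enough to $J$. Indeed, counterexamples for loops $\JJ_n\to J$ would have a $J$-holomorphic limit building. By \eqref{eq:add} and Lemma~\ref{lem:index}(i) in case (i), and by Lemma~\ref{lem:plane} in case (ii), this building consists of trivial cylinders and at most one cylinder or plane of index $1$. So it projects into $K$, and the curves converging to it eventually miss $U$.

Choose such a loop from Lemma~\ref{lem:generic}. A curve as in (iii) that meets $U$ is regular by that lemma. One that misses $U$ is $J$-holomorphic, with the same linearization as for $J$. It has $\Gamma=\emptyset$ by the claim, so it is regular by Theorem~\ref{thm:cyl}(i).
\end{proof}

\subsection{The perturbed moduli space}
Fix $\JJ$ as in Proposition~\ref{prop:perturb}. Consider the marked $\JJ$-punctured cylinders from $\alpha$ to $\beta$ with $I=2$ and positive area, modulo translations in $s$ and $a$. Let $\M$ be the set of those with $\Gamma=\emptyset$, and $\V$ the set of the others. All of them are regular, so $\M$ is a one-manifold.

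For $v\in\V$, combining \eqref{eq:I} and \eqref{eq:indpos} gives
\[
2=\ind(v)+\sum_{z\in\Gamma}(\mu(\gamma_z)-1)\ge1+\#\Gamma.
\]
Hence $\ind(v)=1$, and $\Gamma$ is a single point, at which $v$ is asymptotic to an orbit $\gamma_v$ of index $2$. This is the step at which the multiply covered pairs of pants disappear.

\begin{prop}\label{prop:boundary}
The set $\V$ is finite. Every sequence in $\M$ has a subsequence that converges to an element of $\M$, to a pair of $J$-holomorphic cylinders of index $1$, or to a pair $(v,w)$ with $v\in\V$ and $w\in P(\gamma_v)$.
\end{prop}

\begin{proof}
Consider a limit building of a sequence in $\M$ or in $\V$. By Proposition~\ref{prop:perturb}(i) and Lemma~\ref{lem:index}(i), each nontrivial main component has $I\ge1$, with equality only for $J$-holomorphic cylinders of index $1$. By \eqref{eq:add}, either the building is a pair of such cylinders, or it has just one nontrivial main component $v$, which has $I(v)=2$.

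Suppose that $v$ has zero area. It then lies over an orbit, so it is $J$-holomorphic and is as in Lemma~\ref{lem:index}(iii). In that case $d(\alpha)$ and $d(\beta)$ are coprime, so $\JJ=J$, and we contradict Proposition~\ref{prop:nobranch}. Thus $v\in\M$ or $v\in\V$.

If $v\in\V$, then by Proposition~\ref{prop:perturb}(ii) and Lemma~\ref{lem:plane} its branch consists of trivial cylinders and at most one plane $w\in P(\gamma_v)$. For a sequence in $\M$ the branch has no negative end, so the plane is present. This proves the second assertion. For a sequence in $\V$ there must be a branch with a negative end, so the plane is absent and the limit is an element of $\V$. Hence $\V$ is compact. Its elements are regular of index $1$, so it is also discrete.
\end{proof}

\subsection{Coherent orientations}

\begin{lemma}\label{lem:sign}
Let $\gamma$ be a contractible orbit of index $2$. Then $\epsilon(w)\sign c(w)$ is the same for all $w\in P(\gamma)$.
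\end{lemma}

\begin{proof}
Each $w\in P(\gamma)$ is immersed. Its normal bundle $N_w$ is identified with $\xi$ near the puncture, and has relative Chern number $-\chi(\C)=-1$ in the disk trivialization. Let $D$ be any real-linear Cauchy--Riemann operator on $N_w$ that converges exponentially to $\partial_s-A$. It has index $1$. The normal operator of $w$ is an example \cite{Wendl}.

A nonzero element of $\ker D$ with asymptotic winding number $j$ has $j-1$ zeros, counted with their positive multiplicities. So $j\ge1$, and its leading term is a nonzero multiple of $e^{\nu s}f(t)$, in the notation of \eqref{eq:direction}. Hence $\dim\ker D=1$ and $D$ is onto. For small $\delta>0$, the restriction $D_\delta$ of $D$ to the Sobolev space with weight $e^{(|\nu|+\delta)s}$ is injective and has index $0$, so it is invertible. If $\eta_0$ is a section equal to $e^{\nu s}f(t)$ near the puncture, then
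\[
\eta_D=\eta_0-D_\delta^{-1}D\eta_0
\]
is the generator of $\ker D$ with leading coefficient $1$. It varies continuously along any segment of such operators.

Given $w,w'\in P(\gamma)$, identify $N_w$ with $N_{w'}$ compatibly with the identifications with $\xi$ at infinity. Join the two normal operators by a segment. The full linearized operators preserve the tangent bundle $T\C$, and on it both are the standard $\bar\partial$. So the segment lifts to a path of triangular operators with constant tangential part, and the coherent orientations orient $\ker D$ continuously along it. Therefore $\eta_D$ is positively oriented for both planes or for neither.

Finally, $\epsilon(w)$ compares this orientation with the normal component of $\partial_a$. The vector $\partial_sw$ is tangent to $w$. Its $\partial_a$-component tends to $T(\gamma)$, its $R$-component tends to $0$, and its $\xi$-component is $e^{\nu s}(\nu c(w)f+o(1))$. Hence the normal component of $\partial_a$ is $-\nu c(w)T(\gamma)^{-1}\eta_D$. Since $-\nu>0$, the lemma follows.
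\end{proof}

\section{The existence of the opposite plane}\label{sec:opposite}

The argument here follows the strategy of \cite{OS}.

\begin{prop}\label{prop:opposite}
Under the hypotheses of Theorem~\ref{main2}, let $\gamma$ be a contractible orbit of index $2$. Then $P(\gamma)$ has an even number of elements, and no two of them have the same direction.
\end{prop}

\begin{proof}
Complete $W$ by a cylindrical end, and extend $J$ from this end to a compatible almost complex structure that is generic on the compact part. Since $\gamma$ is simple, the index-$1$ planes asymptotic to $\gamma$ in the completion form a one-manifold $X$. Because $\omega|_{\pi_2(W)}=0$, their energies are bounded and no spheres bubble off.

A divergent sequence in $X$ therefore has a limit building with a nontrivial top component $w$ in $\R\times M$. The negative ends of $w$ are contractible in $W$, hence in $M$. By Lemma~\ref{lem:plane}, $w$ is a plane, so it is the whole building. As $w$ is isolated modulo translation, the subsequence converging to it eventually consists of translates of $w$. Conversely, the upward translates of each $w\in P(\gamma)$ form an end of $X$. The ends of $X$ thus correspond to the elements of the finite set $P(\gamma)$, and their number is even.

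Suppose that distinct $w,w'\in P(\gamma)$ have the same direction. Translate $w'$ so that the leading terms of the two ends, written as graphs over $\R\times\gamma$, agree. By Siefring's relative asymptotic formula \cite{Siefring}, their difference is $e^{\nu's}(f'(t)+o(1))$ for an eigenfunction $f'$ of $A$ with eigenvalue $\nu'<\nu$. In particular $\wind(f')\le0$.

Cut both planes off at a large value of $a$. Their intersection number is the linking number of their boundaries, which is $\operatorname{sl}(\gamma)+\wind(f')$, where $\operatorname{sl}$ denotes self-linking number. Fillable contact structures are tight \cite{El90}, and in a tight contact manifold a transverse knot that bounds an embedded disk has $\operatorname{sl}\le-1$ \cite{El92}. So the intersection number is negative, which contradicts positivity of intersections.
\end{proof}

\section{Proof of main results}\label{sec:proof}

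\begin{proof}[Proof of Theorem~\ref{main1}]
The sum \eqref{eq:diff} is finite by Corollary~\ref{cor:finite}. Fix good orbits $\alpha,\beta$, and let $\JJ$, $\M$ and $\V$ be as in Section~\ref{sec:gluing}. Since $\alpha$ and $\beta$ are good, the coherent orientations orient the one-manifold $\M$. We count its ends, which are of two kinds by Proposition~\ref{prop:boundary}.

A pair $(u_+,u_-)$ of index-$1$ cylinders projects into $K$. The cylinders near it therefore miss $U$, and for them the equations for $\JJ$ and for $J$ coincide. Forgetting the marking is $d(\alpha)/d(u)$-to-one there, and it preserves orientations. By Theorem~\ref{thm:cyl}(ii), these ends contribute
\[
\sum_{\gamma\text{ good}}\ \sum_{u_+,u_-}\epsilon(u_+)\frac{d(\alpha)}{d(u_+)}\cdot\epsilon(u_-)\frac{d(\gamma)}{d(u_-)}=\langle\partial^2\alpha,\beta\rangle .
\]

In a pair $(v,w)$ with $v\in\V$ and $w\in P(\gamma_v)$, both curves are regular and $w$ projects into $K$. By Theorem~\ref{thm:glue}, the pair contributes exactly one end, of sign $\epsilon(v)\epsilon(w)$.

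There are finitely many ends in all, and adding a point to each makes $\M$ a compact oriented one-manifold. The signed count of its boundary is zero, so
\[
\langle\partial^2\alpha,\beta\rangle=-\sum_{v\in\V}\epsilon(v)\sum_{w\in P(\gamma_v)}\epsilon(w).
\]
By Lemma~\ref{lem:sign}, each inner sum equals $\pm\sum_w\sign c(w)$, which vanishes by the parity condition. Hence $\partial^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
There are only two directions, so Proposition~\ref{prop:opposite} gives (i). The parity condition follows, and Theorem~\ref{main1} gives (ii).
\end{proof}

\end{document}
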